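\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\CB}{{\cal B}}
\newcommand{\CH}{{\cal H}}
\newcommand{\sect}[1]{\S\ref{#1}}

\title{\bf\Large Flowing black funnels from a deformation of the AdS C-metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The AdS C-metric contains exact black funnels and droplets, but these are static
and conduct no heat. AdS funnels which do conduct heat have been available in four
or more bulk dimensions only numerically or through approximations. We construct
exact examples in vacuum AdS$_4$ gravity, using a Robinson--Trautman extension of
the C-metric whose additional parameter is the heat flux. The solutions are
explicit in terms of one parameter-free function of a single variable. They
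describe plasma at temperature $T_\infty$ accreting steadily from an
asymptotically flat cylinder onto a boundary black hole of temperature $T_H$, and
each ratio $0<T_H/T_\infty<1$ occurs exactly once. We prove that the bulk event
horizon is stationary but not Killing, that the geometry is regular on and outside
it, and that it delivers entropy to the boundary black hole at exactly the rate
given by the Clausius relation.
\end{abstract}

\tableofcontents

%==========================================================
\section{Introduction}
\label{s:intro}
%==========================================================

Through the AdS/CFT correspondence \cite{Maldacena}, questions about certain
strongly coupled large $N$ field theories become questions in classical gravity.
This remains so when the field theory lives on a fixed curved spacetime: one looks
for Einstein metrics which have that spacetime as their conformal boundary. If the
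boundary contains a black hole, the bulk solution tells us how a horizon exchanges
heat with strongly interacting matter.

Hubeny, Marolf and Rangamani \cite{HMR1} identified two kinds of bulk solution. In
a black funnel, one connected horizon joins the boundary black hole to the bulk
black hole that represents the distant plasma. In a black droplet the two horizons
are separate. In \cite{HMR2} the same authors classified the funnels and droplets
contained in the vacuum AdS C-metric and computed their stress tensors. The
boundaries of these examples are spatially compact or, for special parameters,
asymptotically hyperbolic. Charged C-metrics were treated in \cite{Caldarelli},
and static droplets and funnels with asymptotically flat boundaries were found
numerically in \cite{FLW,SantosWay}.

The physical content of the distinction is that a funnel can conduct heat at
leading order in $N$. None of the solutions just mentioned displays this, since
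all are static. To see it one needs a {\it flowing} funnel, whose two ends are at
different temperatures. In AdS$_3$ such solutions are known exactly \cite{FM},
but they are BTZ black holes in an unusual conformal frame and produce no entropy.
In higher dimensions the flow is dissipative, so that the horizon is stationary
without being a Killing horizon. Horizons of this kind were first constructed
numerically in \cite{FW,FMS}. Flowing funnels have been obtained numerically in
AdS$_4$ \cite{FMS} and AdS$_5$ \cite{Santos}, in the gradient expansion
\cite{FMS}, and at large dimension \cite{LSW}. The dynamical formation of a funnel
was recently followed in the gradient expansion \cite{Mateos}. The closest exact
result is the black string flow of Emparan and Mart\'{\i}nez \cite{EM}. This is an
acceleration horizon in the static Ricci-flat black string, so there is no AdS
boundary, and the horizon is not preserved by the timelike Killing field.

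It is therefore natural to ask whether the exact solutions of \cite{HMR2} can be
made to flow. We will see that they can. The C-metric belongs to the
Robinson--Trautman class \cite{RT}, whose holography was developed in
\cite{dFR,BS}. Within that class its cubic structure function is a special
solution of a differential equation with one further integration constant $\beta$,
and this constant turns out to be the heat flux. Reductions of the
Robinson--Trautman equation to ordinary differential equations are an old subject
\cite{HP,NT}, and we claim no novelty for the local reduction. Our contribution is
to find the solutions which are black funnels and to establish their global and
thermodynamic properties.

The funnels are built from the unique function $h(\sigma)$ satisfying
\begin{equation}
\frac{d^3h}{d\sigma^3}=\frac{h}{1+h}\ ,\qquad
e^{-\sigma}h\to1\quad\text{as}\quad\sigma\to-\infty\ .
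\label{heq}
\end{equation}
Apart from an overall scale and the period of an angle, they are labeled by a
velocity $w\in(0,1)$. We show the following, with no approximation and no
numerical input.
\begin{enumerate}
\item The boundary is a static black hole with a non-degenerate horizon. It
approaches flat $\mathbb{R}^{1,1}\times S^1$, where the circle may have any size
or be decompactified. In this asymptotic region the bulk becomes a planar black
hole of temperature $T_\infty$, moving inward with speed $w$.
\item The future event horizon is connected and joins the boundary horizon to the
planar one. The metric is analytic on and outside it. Its generators are future
complete and have strictly positive expansion.
\item The ratio $T_H/T_\infty$, where $T_H$ is the temperature of the boundary
black hole, decreases strictly from $1$ to $0$ as $w$ increases from $0$ to $1$.
\item The stress tensor is regular on the future boundary horizon, which absorbs
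a power $J>0$. The entropy current along the bulk horizon grows monotonically from
$\sqrt{1-w^2}\,J/T_\infty$ at infinity to exactly $J/T_H$.
\item Among all members of the extended family with $\beta\neq0$, only these
funnels and the boosted planar black hole meet the regularity conditions stated in
\sect{s:unique}.
\end{enumerate}
To our knowledge these are the first exact flowing funnels in AdS above three bulk
dimensions. As in \cite{HMR2}, the price of exactness is that the boundary metric
comes with the solution and cannot be chosen freely.

We introduce the extended family in \sect{s:metric}. In \sect{s:funnels} we select
the funnels, locate their horizons and compare the two temperatures. The stress
tensor, the currents and the uniqueness statement occupy \sect{s:stress}. Open
questions are collected in \sect{s:discuss}, and Appendix~\ref{s:limits} treats
the two ends of the range of $w$.

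%==========================================================
\section{The AdS C-metric with heat flux}
\label{s:metric}
%==========================================================

The metrics we study are
\begin{equation}
ds^2=\frac{\ell^2}{z^2}\,\hat g\ ,\qquad
\hat g=-F(x,y)\,dv^2+2\,dv\,dy+\frac{dx^2}{G(x)}+G(x)\,d\phi^2\ ,
\qquad z=x-y>0\ ,
\label{metric}
\end{equation}
where
\begin{equation}
F(x,y)=1-G(x)+z\,G'(x)-\tfrac12 z^2\,G''(x)-2\mu z^3\ ,
\label{Fdef}
\end{equation}
and $G$ is a positive solution of
\begin{equation}
G\,\left(G'''+12\mu\right)=\beta\ .
\label{Geq}
\end{equation}
Here $\mu$ and $\beta$ are real constants, and primes denote $d/dx$. The time
orientation is fixed by taking the null vector $-\p_y$ to be future directed.

To see that \eqref{metric} solves $R_{ab}=-3g_{ab}/\ell^2$, we use the ingoing
form of the Robinson--Trautman solution (eqs.\ (12)--(14) of \cite{dFR}). Given
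$P(v,\zeta,\bar\zeta)$, let $\Delta=2P^2\p_\zeta\p_{\bar\zeta}$ and
$K=\Delta\ln P$. Then
\begin{equation}
\frac{ds^2}{\ell^2}=-\left(r^2+2r\,\p_v\ln P+K-\frac{2\mu}{r}\right)dv^2
+2\,dv\,dr+\frac{2r^2}{P^2}\,d\zeta\,d\bar\zeta
\label{RTmetric}
\end{equation}
is Einstein with AdS radius $\ell$ provided that
\begin{equation}
12\mu\,\p_v\ln P=\Delta K\ .
\label{RTeq}
\end{equation}
Now set
\begin{equation}
r=\frac1z\ ,\qquad \xi=v+\int\frac{dx}{G}\ ,\qquad
\zeta=\frac{\xi+i\phi}{\sqrt2}\ ,\qquad P=G^{-1/2}\ .
\label{RTmap}
\end{equation}
In the chart $(v,r,\xi,\phi)$, the operators $\p_\xi$ and $\p_v$ act on functions
of $x$ as $G\,d/dx$ and $-G\,d/dx$. Hence
\begin{equation}
\p_v\ln P=\tfrac12G'\ ,\qquad K=-\tfrac12G''\ ,\qquad
\Delta K=-\tfrac12\,(GG''')'\ .
\end{equation}
The bracket in \eqref{RTmetric} equals $r^2(F+G)$, and
$G\,d\xi^2=G\,dv^2+2\,dv\,dx+dx^2/G$, so \eqref{RTmetric} becomes \eqref{metric}.
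Equation \eqref{RTeq} reads $(GG'''+12\mu G)'=0$, which integrates to
\eqref{Geq}.

\subsection{The geometry of the deformed metric}
\label{s:geometry}

The role of $\beta$ is clear from the derivatives of $F$ in the $(x,y)$ plane,
\begin{equation}
F_x=-\frac{\beta z^2}{2G}\ ,\qquad F_y=-G'+z\,G''+6\mu z^2\ .
\label{dF}
\end{equation}
When $\beta=0$, $G$ is a cubic and $F=1-G(y)$. Putting $dv=dt+dy/F$ then gives the
static AdS C-metric. To recover the conventions of \cite{HMR2}, multiply our $F$,
$G$ and $\mu$ by $1+\lambda$ and rescale $t$, $\phi$ and $\ell$. Their regions
with $z<0$ appear here as $z>0$ with $\mu<0$. When $\beta\ne0$, $F$ depends on $x$
as well as $y$. The surface $F=0$ is then only an ergosurface, and the horizon has
to be found separately.

The standard Robinson--Trautman Weyl scalars \cite{GP} are $\Psi_0=\Psi_1=0$,
$\Psi_2=-\mu/r^3$, $\Psi_3=-P\,\p_{\bar\zeta}K/2r^2$ and
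$\Psi_4=\p_{\bar\zeta}(P^2\p_{\bar\zeta}H)/r^2$, where $2H$ is the bracket in
\eqref{RTmetric} and we momentarily set $\ell=1$. They give
\begin{equation}
R_{abcd}R^{abcd}=24+48\mu^2z^6\ ,\qquad
3\Psi_2\Psi_4-2\Psi_3^2=-\frac{\beta z^4}{16}
\left(G'''+6\mu z\,\frac{G'}{G}\right).
\label{curv}
\end{equation}
For $\mu\neq0$ there is thus a curvature singularity at $z=\infty$. The metric is
of Petrov type D where the second expression vanishes, and of type II elsewhere.

The metric $\hat g$ is analytic and non-degenerate across the conformal boundary
$z=0$. Writing $f(x)=F(x,x)=1-G(x)$, the metric induced there is
\begin{equation}
\gamma=-f\,dv^2+2\,dv\,dx+\frac{dx^2}{G}+G\,d\phi^2
=-f\,dt^2+\frac{dx^2}{f\,G}+G\,d\phi^2\ ,
\label{bdy}
\end{equation}
where $dt=dv-dx/f$. So for every $\beta$ the boundary is static wherever $0<G<1$.
A zero $x_h$ of $f$ with $f'(x_h)>0$ is a future Killing horizon of $\gamma$, on
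which $\p_v$ has surface gravity $|G'(x_h)|/2$.

%==========================================================
\section{Looking for flowing funnels}
\label{s:funnels}
%==========================================================

A cubic cannot approach a constant, and for this reason the C-metric boundaries
have no flat cylindrical end. Equation \eqref{Geq}, on the other hand, has the
constant solution $G=\beta/12\mu$. Throughout this section we take
\begin{equation}
\mu>0\ ,\qquad \beta=12\mu w^2\ ,\qquad 0<w<1\ ,
\label{params}
\end{equation}
and look for solutions with $G\to w^2$ as $x\to+\infty$. We show in
\sect{s:unique} that regularity forces these choices.

\subsection{The structure function}
\label{s:profile}

All parameters can be scaled out of \eqref{Geq} by writing
\begin{equation}
G(x)=w^2\left[1+h(\sigma)\right],\qquad \sigma=-kx\ ,\qquad
k=\left(12\mu/w^2\right)^{1/3}.
\label{Gh}
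\end{equation}
With dots for $d/d\sigma$, the result is $\dddot h=h/(1+h)$, as in \eqref{heq}.
Equations of this type are familiar from traveling waves and drainage in thin
liquid films \cite{TS,BKO,CV}. The solution we need is the analogue of the
meniscus which joins a uniform film to a bath.

The fixed point $h=\dot h=\ddot h=0$ is hyperbolic, with the cube roots of unity
as eigenvalues. Only the eigenvalue $1$ has positive real part, so the unstable
manifold is an analytic curve. Up to translations of $\sigma$, exactly two
non-constant solutions therefore approach the fixed point as $\sigma\to-\infty$.
For sufficiently negative $\sigma$ they are given by a convergent series,
\begin{equation}
h=q-\tfrac17\,q^2+\tfrac{9}{182}\,q^3+\dots\ ,\qquad q=\pm e^{\sigma}\ .
\label{series}
\end{equation}

To follow them to larger $\sigma$ we use an elementary {\it positivity argument}.
Suppose that $u$, $\dot u$ and $\ddot u$ are positive at some point, and that
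$\dddot u>0$ whenever $u>0$. Then all three remain positive afterwards, since they
would all be increasing up to the first point at which one of them vanished.

For $q<0$ we apply this to $u=-h$. Being convex and increasing, $u$ reaches $1$ at
finite $\sigma$, where $G$ vanishes. We will see in \sect{s:unique} that this is a
singularity, and we set this branch aside.

For $q>0$ we apply it to $u=h$. Then $0<\dddot h<1$, so the solution exists and is
analytic on the whole line. From now on $h$ denotes this solution. It is convex
and increasing, so $h\to\infty$ and $\dddot h\to1$ as $\sigma\to\infty$, whence
\begin{equation}
h\sim\sigma^3/6\ ,\qquad \dot h\sim\sigma^2/2\ ,\qquad \ddot h\sim\sigma\ .
\label{large}
\end{equation}
In terms of $G$ we have, for all real $x$,
\begin{equation}
G>w^2\ ,\qquad G'<0\ ,\qquad G''>0\ ,\qquad G'''<0\ .
\label{signs}
\end{equation}
By \eqref{curv} the spacetime is everywhere of type II, so it is not locally
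isometric to a C-metric or to any other type D solution. By \eqref{dF},
\begin{equation}
F_y>0\quad\text{for }z\ge0\ ,\qquad\qquad F_x<0\quad\text{for }z>0\ .
\label{Fsigns}
\end{equation}

Since $G$ decreases from $\infty$ to $w^2<1$, the function $f$ has exactly one
zero $x_h$, and it is simple. The boundary is thus a non-degenerate black hole
with exterior
\begin{equation}
\CB=\{z=0,\ x>x_h\}\ .
\end{equation}
There is no axis, so the period $\Delta\phi$ is arbitrary. The circumference of
the $\phi$ circle decreases from $\Delta\phi$ at the horizon to $L=w\,\Delta\phi$
at infinity, where $\gamma$ becomes flat exponentially fast.

As $x\to\infty$ at fixed $z$, the bulk metric tends to
\begin{equation}
ds^2=\frac{\ell^2}{z^2}\left[-(1-2\mu z^3)\,dv^2-2\,dv\,dz+dX^2+w^2d\phi^2\right],
\qquad X=\frac xw+wv\ .
\label{brane}
\end{equation}
This is the planar black hole, with horizon position and rest frame temperature
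\begin{equation}
z_\infty=(2\mu)^{-1/3}\ ,\qquad T_\infty=\frac{3}{4\pi z_\infty}\ .
\label{Tinf}
\end{equation}
A static boundary observer has $dX/dv=w$, and so sees the plasma move toward the
black hole at speed $w$.

\subsection{The event horizon}
\label{s:horizon}

By the future event horizon $\CH$ we mean the boundary, within the bulk, of the
chronological past of $\CB$. As in the numerical studies \cite{FW,Santos}, we seek
it as a stationary null graph $y=Y(x)$. The non-zero components of the inverse
metric are $\hat g^{vy}=1$, $\hat g^{yy}=F$, $\hat g^{xx}=G$ and
$\hat g^{\phi\phi}=1/G$, so the graph is null when $F+GY'^2=0$. We take
\begin{equation}
Y'=\sqrt{-F(x,Y)/G(x)}\ ,\qquad Y(x_h)=x_h\ ,
\label{Yeq}
\end{equation}
and denote the depth of the graph by $Z(x)=x-Y(x)$. We first solve \eqref{Yeq},
then determine the shape of the solution, and finally show that it is $\CH$.

\medskip\noindent{\bf Existence:}
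For $x\ge x_h$ we have $F(x,x)\ge0$, and $F\to-\infty$ as $y\to-\infty$. By
\eqref{Fsigns} there is a unique smooth ergosurface $y=Y_e(x)\le x$ on which
$F=0$. It has $Y_e(x_h)=x_h$, while $Y_e<x$ and $Y_e'=-F_x/F_y>0$ for $x>x_h$.

Extend the right side of \eqref{Yeq} by zero to $Y>Y_e$. It is then continuous, so
a local solution exists. It is also non-increasing in $Y$, so the distance between
two solutions cannot grow with $x$, and the solution is unique for $x\ge x_h$. At
any $x>x_h$ where $Y-Y_e\ge0$, this difference has derivative $-Y_e'<0$. If there
were such a point $x_1$, the difference would be positive and decreasing on
$(x_h,x_1)$, which is impossible because it vanishes at $x_h$. Therefore
\begin{equation}
x_h\le Y<Y_e<x\qquad\text{for }x>x_h\ .
\end{equation}
It follows that $Y$ exists for all $x>x_h$, is analytic there, and has $Y'>0$.

We will also need a bound near $x_h$. Using $F_y>0$, and then integrating $F_x$
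along $y=x_h$ with $\beta/G<12\mu$, we find
\begin{equation}
GY'^2=-F(x,Y)\le-F(x,x_h)\le2\mu\,(x-x_h)^3\ .
\label{tipbound}
\end{equation}
In particular $Z/(x-x_h)\to1$ as $x\to x_h$.

\medskip\noindent{\bf Shape:}
The derivative $Z'=1-Y'$ has the same sign as
\begin{equation}
W\equiv G\,(1-Y'^2)=1+ZG'-\tfrac12Z^2G''-2\mu Z^3\ .
\end{equation}
We have $W(x_h)=1$. At a zero of $W$ we would have $Z'=0$, and hence
$W'=ZG''-\frac12Z^2G'''>0$ by \eqref{signs}. A first zero is therefore impossible,
and $W>0$ throughout. Thus $Z$ increases, and \eqref{signs} gives $2\mu Z^3<1$. So
$Z$ has a limit as $x\to\infty$. By \eqref{Yeq} so does $Z'$, and the latter limit
must be zero. Then $W\to0$, and we conclude that
\begin{equation}
0<Z'<1\quad\text{for }x>x_h\ ,\qquad\qquad
Z\to z_\infty\ ,\quad Y'\to1\quad\text{as }x\to\infty\ .
\label{shape}
\end{equation}
The graph descends monotonically from the boundary horizon to the horizon of
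\eqref{brane}.

\medskip\noindent{\bf Causal structure:}
Set $Y=x_h$ for $x<x_h$, so that $\eta=y-Y(x)$ is a $C^1$ function on $z\ge0$. Its
zero set is the graph, including the edge $x=y=x_h$, and $\eta>0$ on $\CB$.
Consider the vector field
\begin{equation}
n=\p_v-GY'\left(\p_x+Y'\p_y\right),\qquad
n(\eta)=0\ ,\qquad \hat g(n,n)=-\left(F+GY'^2\right).
\label{ndef}
\end{equation}
Since $\hat g(n,-\p_y)=-1$, it is future directed wherever it is causal.

On $\eta=0$, $n$ is null and equals the $\hat g$-gradient of $\eta$. Along any
future directed timelike curve, $\eta$ therefore has strictly negative derivative
whenever it vanishes. No such curve can pass from $\eta\le0$ to $\CB$.

Conversely, take a bulk point with $\eta=\delta>0$. It has $x>x_h$ and
$z=Z(x)-\delta>0$. Because $F_y>0$, the field $n$ is timelike where $\eta>0$.
Along its integral curve $\eta$ is constant and $dx/dv=-GY'<0$. After a finite
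interval of $v$ the curve arrives at the value $x>x_h$ for which $Z(x)=\delta$,
and this is a point of $\CB$.

The chronological past of $\CB$ is thus exactly $\eta>0$, and $\CH$ is the graph
\eqref{Yeq}. On and outside $\CH$ we have $x\ge x_h$, $0\le z<z_\infty$ and
$w^2<G\le1$. The components of $\hat g$ and of its inverse are analytic there, and
each of their derivatives is bounded. The singularity at $z=\infty$ and the region
$x\to-\infty$ are hidden. The solution is a black funnel in the original sense of
\cite{HMR1}, without need of the extended definition used in \cite{HMR2}.

\subsection{The flow along the horizon}
\label{s:flow}

The generators of $\CH$ are the integral curves of $n$. They move toward smaller
$x$, from the planar end to the boundary black hole. By \eqref{tipbound} the
integral $\int dx/(GY')$ diverges at $x_h$, so they remain in the bulk for all
later $v$. Since $n$ agrees with $\hat\nabla\eta$ on $\CH$, we have
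$\hat\nabla_nn=\frac12\hat\nabla(F+GY'^2)=\frac12F_y\,n$. Restoring the conformal
factor gives $\nabla_nn=\kappa\,n$ with
\begin{equation}
\kappa=\tfrac12F_y+\frac{2\,GY'Z'}{Z}>0\ .
\label{kappa}
\end{equation}
An affine parameter is then a convex increasing function of $v$, so the generators
are future complete.

We may label the generators by $\phi$ and $\tilde v=v+\int dx/(GY')$. The
degenerate metric on $\CH$ and its area element are
\begin{equation}
ds^2_\CH=\frac{\ell^2\,G}{Z^2}\left(Y'^2\,d\tilde v^2+d\phi^2\right),\qquad
dA=\ell^2\,j\;d\tilde v\,d\phi\ ,\qquad j(x)\equiv\frac{GY'}{Z^2}\ .
\label{area}
\end{equation}
The expansion is $\theta=n(\ln j)=\theta_{\tilde v}+\theta_\phi$, the two terms
being the rates of stretching in the two directions. By \eqref{signs} and
\eqref{shape},
\begin{equation}
\theta_\phi=n\left(\ln\frac{\sqrt G}{Z}\right)
=GY'\left(\frac{Z'}{Z}-\frac{G'}{2G}\right)>0\ .
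\end{equation}
On a Killing horizon the induced metric is constant along the generators. So
although $\CH$ is invariant under $\p_v$, no open part of it is a Killing horizon.

The total expansion is positive as well, by the usual focusing argument. The
Raychaudhuri equation reads
$d\theta/dv=\kappa\theta-\theta_{\tilde v}^2-\theta_\phi^2$. If $\theta\le0$ at
some point, then $\theta_\phi\ne0$ makes $\theta$ negative immediately afterwards.
From then on $d\theta/dv\le-\theta^2/2$, and $\theta$ diverges at finite $v$. This
contradicts the smoothness of $\CH$. Hence
\begin{equation}
\theta>0\ ,\qquad j'<0\qquad\text{for all }x>x_h\ .
\label{jmono}
\end{equation}

Both limiting values of $j$ can be found exactly:
\begin{equation}
j(\infty)=\frac{w^2}{z_\infty^2}\ ,\qquad\qquad
j(x_h)=\frac{\beta}{2\,|G'(x_h)|}\ .
\label{jlimits}
\end{equation}
The first follows from \eqref{shape}. For the second, differentiate $j^2Z^4=-GF$
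along $\CH$ and use \eqref{dF} to obtain
\begin{equation}
2Z^2j'=\frac{\beta}{2j}-F_y-Aj\ ,\qquad A=4ZZ'-\frac{Z^2G'}{G}>0\ .
\label{jeq}
\end{equation}
As $x\to x_h$ we have $A\to0$ and $F_y\to|G'(x_h)|$. By \eqref{jmono}, $j$ tends
to some $j_0\in(0,\infty]$. If $j_0$ were smaller than the value in
\eqref{jlimits}, the right side of \eqref{jeq} would be positive near $x_h$,
contradicting $j'<0$. If $j_0$ were larger, or infinite, we would have
$Z^2j'\le-\epsilon$ near $x_h$ for some $\epsilon>0$. Then $j$ would grow at least
as fast as $(x-x_h)^{-1}$, whereas \eqref{tipbound} gives
$j=O\big((x-x_h)^{-1/2}\big)$. This establishes \eqref{jlimits}.

\subsection{The two temperatures}
\label{s:temps}

The static Killing field with unit norm at boundary infinity is
$\chi=\p_v/\sqrt{1-w^2}$. With respect to $\chi$, the boundary black hole has
temperature
\begin{equation}
T_H=\frac{|G'(x_h)|}{4\pi\sqrt{1-w^2}}\ .
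\label{TH}
\end{equation}
Its horizon lies at the point $\sigma_h$ where $h=(1-w^2)/w^2$. Combining
\eqref{Gh}, \eqref{Tinf} and \eqref{TH},
\begin{equation}
\frac{T_H}{T_\infty}=(1-w^2)^{1/6}\;\psi(\sigma_h)\ ,\qquad
\psi\equiv\frac{2\,\dot h}{(6h)^{2/3}}\ .
\label{ratio}
\end{equation}
By \eqref{series} and \eqref{large}, $\psi\to0$ as $\sigma\to-\infty$ and
$\psi\to1$ as $\sigma\to\infty$.

We claim that $\psi$ is strictly increasing. Its derivative has the sign of
$D=h\ddot h-\frac23\dot h^2$. Writing $M=\dddot h=h/(1+h)$, we compute
\begin{equation}
\dot D=hM-\tfrac13\dot h\ddot h\ ,\qquad
\ddot D=\tfrac23\dot hM+h\dot M-\tfrac13\ddot h^2\ ,\qquad
\dddot D=\tfrac53\dot h\dot M+h\ddot M\ .
\end{equation}
Substituting for $M$ in the last expression gives
\begin{equation}
(1+h)^2\,\dddot D=D+\left(\frac13+\frac{2}{1+h}\right)\dot h^2\ .
\label{Deq}
\end{equation}
From \eqref{series}, $D=\frac13e^{2\sigma}+\dots$, so $D$, $\dot D$ and $\ddot D$
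are positive for very negative $\sigma$. The positivity argument of
\sect{s:profile} applies to \eqref{Deq} and shows that $D>0$ everywhere.

As $w$ increases from $0$ to $1$, $\sigma_h$ decreases from $+\infty$ to
$-\infty$. Both factors in \eqref{ratio} then decrease strictly from $1$ to $0$.
Every pair of temperatures $0<T_H<T_\infty$ is therefore realized by exactly one
choice of $(\mu,w)$.

%==========================================================
\section{Boundary stress tensor for the flowing solutions}
\label{s:stress}
%==========================================================

We now turn to the dual field theory, at first for arbitrary $\mu$ and $\beta$.
Let $c=\ell^2/16\pi G_N$. The holographic stress tensor of \eqref{RTmetric} in the
frame \eqref{bdy} is given in eq.\ (17) of \cite{dFR}. In the chart
$(v,\zeta,\bar\zeta)$ it reads
\begin{equation}
T_{vv}=4c\mu\ ,\quad T_{\zeta\bar\zeta}=\frac{2c\mu}{P^2}\ ,\quad
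T_{v\zeta}=-c\,\p_\zeta K\ ,\quad
T_{\zeta\zeta}=-2c\,\p_v\!\left(\frac{\p_\zeta^2P}{P}\right).
\end{equation}
For \eqref{RTmap} we have $\p_\zeta^2P/P=\frac18G'^2-\frac14GG''$, whose $v$
derivative is $\frac14G^2G'''$. Let $R=\sqrt G$ and return to the chart
$(v,x,\phi)$. In the orthonormal frame $e_0=\p_v-G\p_x$, $e_1=R\,\p_x$,
$e_2=\p_\phi/R$, the non-zero components are
\begin{equation}
T_{00}=4c\mu\ ,\quad T_{01}=\frac c2\,R\,G'''\ ,\quad
T_{11}=2c\mu-\frac c2\,GG'''\ ,\quad T_{22}=2c\mu+\frac c2\,GG'''\ .
\label{Tframe}
\end{equation}
Both the frame and the components are analytic across the future boundary horizon.
For the funnels $G'''\to0$ at infinity, and \eqref{Tframe} becomes a thermal
perfect fluid with velocity $e_0$.

In static coordinates, using \eqref{Geq}, the same tensor is
\begin{align}
T^t{}_t&=2c\mu\,(G-2f)-\frac{c\beta}{2}\left(1+\frac1f\right), &
T^x{}_x&=2c\mu+\frac{c\beta}{2f}\ ,\nonumber\\
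T^\phi{}_\phi&=2c\mu\,(f-2G)+\frac{c\beta}{2}\ , &
T^x{}_t&=\frac{c\beta}{2}\ .
\label{Tstatic}
\end{align}
As a check, the terms proportional to $\mu$ and to $\beta$ are separately
traceless and conserved, by virtue of $f+G=1$. The former reproduce the C-metric
stress tensor of \cite{HMR2}.\footnote{The overall normalization differs from that
of \cite{HMR2} by a factor of two. Ours is the one in which the enthalpy density
of the planar black hole is its temperature times its Bekenstein--Hawking entropy
density.} Since $\sqrt{-\gamma}=1$, the last component identifies $\beta$ as a
conserved flux of energy toward smaller $x$.

\subsection{Heat and entropy currents}
\label{s:currents}

For the funnels we measure energy and time with the unit Killing field $\chi$. The
power absorbed by the boundary black hole is then
\begin{equation}
J=\frac{c\,\beta\,\Delta\phi}{2\,(1-w^2)}
=3c\left(\frac{4\pi T_\infty}{3}\right)^{3}\frac{w\,L}{1-w^2}\ .
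\label{power}
\end{equation}
It is proportional to $c$, and so of leading order at large $N$, as expected of a
funnel \cite{HMR1,HMR2}. Equations \eqref{ratio} and \eqref{power} give $J$
parametrically in terms of the two temperatures, arbitrarily far from equilibrium.

Following \cite{entropy}, we use the area form of the event horizon to define an
entropy current. By \eqref{area}, the entropy carried past a given $x$ per unit
time is
\begin{equation}
\Sigma(x)=\frac{\ell^2\,\Delta\phi}{4G_N}\,\frac{j(x)}{\sqrt{1-w^2}}\ .
\end{equation}
It increases strictly in the direction of the flow, by \eqref{jmono}. Inserting
\eqref{jlimits} and comparing with \eqref{Tinf}, \eqref{TH} and \eqref{power}, we
find
\begin{equation}
\Sigma(\infty)=\sqrt{1-w^2}\;\frac{J}{T_\infty}\ ,\qquad\qquad
\Sigma(x_h)=\frac{J}{T_H}\ .
\label{clausius}
\end{equation}
The first expression is the entropy flux of a uniformly moving plasma. The second
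is the Clausius relation for a reservoir at the Hawking temperature. We did not
impose it: $J$ was read off from the stress tensor and $T_H$ from the boundary
metric, while $\Sigma$ came from solving for the bulk horizon. The total rate of
entropy production is finite and equals
\begin{equation}
\Sigma(x_h)-\Sigma(\infty)
=J\left(\frac{1}{T_H}-\frac{\sqrt{1-w^2}}{T_\infty}\right)>0\ .
\label{production}
\end{equation}

\subsection{Other solutions with heat flux}
\label{s:unique}

For $\beta=0$ the possible coordinate domains were surveyed in \cite{HMR2}. We can
now do the same for $\beta\neq0$, with $\mu$ arbitrary. Take any solution of
\eqref{Geq} and any static region of its boundary, that is, a maximal interval
$(x_-,x_+)$ on which $0<G<1$. We impose two conditions.
\begin{itemize}
\item {\bf Regular state:} In the conformal frame \eqref{bdy},
$T_{\mu\nu}k^\mu k^\nu$ stays bounded toward the future along each affinely
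parametrized radial null geodesic of the static region.
\item {\bf No naked singularity:} The curvature singularity at $z=\infty$ is not
visible from the static region.
\end{itemize}

The radial null vectors of unit Killing energy are
$k_\pm=(e_0\pm e_1)/(1\mp R)$, and they point toward $x_\pm$. From \eqref{Tframe}
and \eqref{Geq},
\begin{equation}
T_{\mu\nu}k_\pm^\mu k_\pm^\nu
=6c\mu\pm\frac{c\beta\,(2\mp R)}{2R\,(1\mp R)^2}\ .
\label{Tkk}
\end{equation}
The first condition therefore says that $G$ stays away from $0$ as $x\to x_-$, and
away from both $0$ and $1$ as $x\to x_+$. In particular $G'''=\beta/G-12\mu$ is
bounded as $x\to x_+$. If $x_+$ were finite, the solution would extend through it
with $0<G<1$. So $x_+=\infty$.

On a half-line $[x_1,\infty)$ both $G$ and $G'''$ are now bounded. Taylor's
formula then bounds $G'$ and $G''$, and hence also $G''''=-\beta G'/G^2$. Equation
\eqref{Geq} implies
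\begin{equation}
\left(G'G''+12\mu\,G-\beta\ln G\right)'=G''^{\,2}\ .
\end{equation}
The bracket is bounded, so $G''$ is square integrable. Since its derivative is
bounded, $G''\to0$. Taylor's formula then gives $G'\to0$, because $G$ is bounded,
and $G'''\to0$, because $G''''$ is bounded. Thus $\beta/G\to12\mu$. It follows
that $\mu\ne0$ and that $G\to\beta/12\mu\equiv w^2$, with $0<w<1$. Two cases
remain.

\medskip\noindent{\bf Case A:} $\mu<0$.
At sufficiently large $x$, \eqref{Fdef} is positive for all $z\ge0$ and grows as
$z^3$. The null curves of constant $x$ and $\phi$ with $dy/dv=F/2$ run from
$z=\infty$ to the boundary in a finite interval of $v$. The singularity is naked.

\medskip\noindent{\bf Case B:} $\mu>0$.
The parameters obey \eqref{params}, and the solution lies on the unstable manifold
described in \sect{s:profile}. The fixed point itself is the boosted planar black
hole \eqref{brane}. On the branch $q<0$, $G$ vanishes at $x_-$ and \eqref{Tkk}
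diverges. The branch $q>0$ is the funnel, which satisfies both conditions.

\medskip
The funnels of \sect{s:funnels} and the boosted planar black hole are therefore
the only regular members of the family \eqref{metric} that carry heat.

%==========================================================
\section{Discussion}
\label{s:discuss}
%==========================================================

The funnels and droplets of \cite{HMR2} form the zero-flux part of a larger family
of Einstein metrics. Once the flux is turned on, the many cases found there give
way to a single regular black hole branch. This branch has a flat asymptotic
region and a horizon which transports heat and produces entropy. It provides an
analytic proof that vacuum AdS$_4$ gravity admits stationary black funnels with
non-Killing horizons.

Several features seen numerically in \cite{FMS,Santos} appear here as exact
statements. The horizon lies inside an ergoregion, and its generators run from the
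hot end to the cold end with positive expansion. They are complete to the future.
They are incomplete to the past, since \eqref{kappa} tends to the positive
constant $3/(2z_\infty)$ as $v\to-\infty$. Our regularity statements concern the
exterior and the future horizon, and we claim no smooth extension through a past
horizon. Indeed \eqref{Tkk} diverges on the past horizon of the boundary black
hole, as happens in the Unruh state.

The construction has two limitations. First, the boundary geometry changes with
$w$, so \eqref{power} is not the response of one fixed background to a varying
temperature difference. Second, the black hole is always colder than the plasma.
The argument of \sect{s:unique} shows that a regular state with net outgoing
Hawking flux does not occur within \eqref{metric}, and finding an exact solution
of that kind remains open. We have also not studied stability. The explicit
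background should make that problem more tractable, and likewise the computation
of correlators and entanglement entropy in a dissipative steady state.

Finally, it was argued in \cite{HMR2} that a funnel with an asymptotic region is
unlikely to rotate rigidly. A differentially rotating funnel would be dissipative,
like those found here. Since the rotating C-metric belongs to the twisting class
of algebraically special solutions, that class is a natural place to look for one.

\appendix

%==========================================================
\section{The limits $w\to0$ and $w\to1$}
\label{s:limits}
%==========================================================

We hold $\mu$, and hence $T_\infty$, fixed.

\paragraph{Case 1:} $w\to0$.\\
At fixed $x<0$ we have $\sigma\to\infty$, and \eqref{Gh} and \eqref{large} give
$G\to-2\mu x^3$ together with its derivatives. Since also $\beta\to0$, the limit
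is a static C-metric whose structure function has a triple root, a case which the
parametrization of \cite{HMR2} does not include. It has a Killing horizon at
$y=-z_\infty$ with temperature $T_\infty$.

To find the approach to equilibrium, note that $\dddot h=1+O(\sigma^{-3})$ by
\eqref{large}. Integrating, there are constants $\sigma_0$ and $b$ such that, with
$s=\sigma-\sigma_0$,
\begin{equation}
\ddot h=s+O(s^{-2})\ ,\qquad \dot h=\tfrac12s^2+b+O(s^{-1})\ ,\qquad
h=\tfrac16s^3+bs+O(\ln s)\ .
\end{equation}
Then $D=\frac13bs^2+O(s\ln s)$. We saw in \sect{s:temps} that $\ddot D$ is
positive and increasing, so $D$ grows at least quadratically and $b>0$. Also
$\psi=1-2b/s^2+O(s^{-3}\ln s)$, and \eqref{ratio} becomes
\begin{equation}
1-\frac{T_H}{T_\infty}=2b\left(\frac{w^2}{6}\right)^{2/3}+O(w^2\ln w)\ .
\end{equation}
At fixed horizon circumference $\Delta\phi$, the power \eqref{power} therefore
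vanishes as $(T_\infty-T_H)^{3/2}$. This does not conflict with linear response,
because the cylinder through which the heat arrives, of circumference
$w\,\Delta\phi$, closes off in the same limit.

\paragraph{Case 2:} $w\to1$.\\
Now $h(\sigma_h)\to0$, so the whole exterior lies within the domain of convergence
of \eqref{series}. Using $\dot h=h+O(h^2)$ in \eqref{ratio}, we obtain
\begin{equation}
\frac{T_H}{T_\infty}=\left(\frac29\right)^{1/3}\sqrt{1-w^2}\,
\left[1+O(1-w^2)\right].
\end{equation}
The plasma falls onto a very cold black hole with a Lorentz factor proportional to
$T_\infty/T_H$.

\end{document}
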